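\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ce}{\coloneqq}
\newcommand{\hc}{\hat{\chi}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mR}{\mathbb{R}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cone}{cone}

\title[A Short Proof of $\LS_+$-Minimality]{A Short Proof of the Existence of Minimal Obstruction Graphs for the Lov\'asz--Schrijver SDP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

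\maketitle

\begin{abstract}
We give a short proof of Au and Tun\c{c}el's theorem that the $12$-vertex graph $G_{4,1}$ has rank $4$ with respect to the Lov\'asz--Schrijver SDP operator $\LS_+$. The proof is a single induction, in which one formula supplies every certificate matrix and positive semidefiniteness follows from the Cauchy--Schwarz inequality. It uses no numerical certificates and no facets of the stable set polytope. The same induction proves their later theorem that, for every $\ell \geq 1$, some graph on $3\ell$ vertices has $\LS_+$-rank $\ell$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $G$ be a finite simple graph. A set of pairwise non-adjacent vertices is \emph{stable}, and $\alpha(G)$ is the largest size of such a set. The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors $\chi_S$ of the stable sets $S$. Starting from its relaxation
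\[
\FRAC(G) \ce \set{x \in [0,1]^{V(G)} : x_u + x_v \leq 1 \text{ for all } \set{u,v} \in E(G)},
\]
the operator $\LS_+$ of Lov\'asz and Schrijver~\cite{LS91} produces a decreasing sequence of convex sets $\LS_+^k(G)$ that ends at $\STAB(G)$. The least $k$ with $\LS_+^k(G) = \STAB(G)$ is the \emph{$\LS_+$-rank} of $G$, written $r_+(G)$. Lipt\'ak and Tun\c{c}el~\cite[Theorem 39]{LT03} proved the following upper bound.

\begin{theorem}\label{thmUpper}
Every graph $G$ satisfies $r_+(G) \leq |V(G)|/3$.
\end{theorem}

A graph with $3\ell$ vertices and $\LS_+$-rank $\ell$ is called \emph{$\ell$-minimal}. The triangle is $1$-minimal. Examples for $\ell = 2$ and $\ell = 3$ were found in~\cite{LT03} and~\cite{EMN06} respectively, and the existence of examples for all $\ell$ was conjectured in~\cite{LT03}.

Au and Tun\c{c}el~\cite{AT24} settled the case $\ell = 4$ with the graph $G_{4,1}$ of Figure~\ref{figG41}. It consists of a triangle on $\set{1,2,3}$, the $9$-cycle
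\[
4_2,\ 4_0,\ 4_1,\ 5_2,\ 5_0,\ 5_1,\ 6_2,\ 6_0,\ 6_1,
\]
and the twelve edges that join
\[
1 \text{ to } 4_1, 5_2, 6_1, 6_2; \qquad 2 \text{ to } 4_1, 4_2, 5_1, 6_2; \qquad 3 \text{ to } 4_2, 5_1, 5_2, 6_1.
\]

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[thick, vx/.style={circle, draw, minimum size=4.5mm, inner sep=0pt, font=\tiny}]
\node[vx] (v1) at (270:1.9) {$1$};
\node[vx] (v2) at (30:1.9) {$2$};
\node[vx] (v3) at (150:1.9) {$3$};
\node[vx] (v42) at (170:2.6) {$4_2$};
\node[vx] (v40) at (210:2.6) {$4_0$};
\node[vx] (v41) at (250:2.6) {$4_1$};
\node[vx] (v52) at (290:2.6) {$5_2$};
\node[vx] (v50) at (330:2.6) {$5_0$};
\node[vx] (v51) at (10:2.6) {$5_1$};
\node[vx] (v62) at (50:2.6) {$6_2$};
\node[vx] (v60) at (90:2.6) {$6_0$};
\node[vx] (v61) at (130:2.6) {$6_1$};
\draw (v1)--(v2)--(v3)--(v1);
\draw (v42)--(v40)--(v41)--(v52)--(v50)--(v51)--(v62)--(v60)--(v61)--(v42);
\draw (v1)--(v41) (v1)--(v52) (v1)--(v61) (v1)--(v62);
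\draw (v2)--(v41) (v2)--(v42) (v2)--(v51) (v2)--(v62);
\draw (v3)--(v42) (v3)--(v51) (v3)--(v52) (v3)--(v61);
\end{tikzpicture}
\caption{The graph $G_{4,1}$, labelled as in~\cite{AT24}}\label{figG41}
\end{figure}

Our aim is a short proof of their result~\cite[Theorem 26]{AT24}.

\begin{theorem}\label{thmMain}
$r_+(G_{4,1}) = 4$.
\end{theorem}

The original proof rests on eight numerically obtained positive semidefinite matrices and a long list of decompositions of their columns. Au and Tun\c{c}el later developed this computational method in~\cite{AT25b}.

The work closest to ours is their analytic proof of the full conjecture~\cite[Theorem 19]{AT25a}, which also covers $G_{4,1}$. That proof identifies a class of stretched cliques for which $\sum_v x_v \leq \alpha(G)$ induces a facet. It uses the facet to determine the null space of a sum of rank-one matrices, and shows that a sufficiently small perturbation of this sum is a certificate. The induction passes to subgraphs, which need not belong to the class, so these require a further structural analysis.

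We take two ideas from~\cite{AT25a}. The witness is a sum of maximum stable sets, perturbed along the hub vertices, and its certificate is a perturbation of the corresponding sum of rank-one matrices. The new ingredient is a linear relation among seven stable sets (Lemma~\ref{lemRelation}), which gives positive semidefiniteness directly. Since no facet is needed, the induction can stay inside one graph and treat all vertices alike. It also gives explicit constants in place of a sufficiently small parameter.

Section~\ref{sec2} contains the definitions, and Section~\ref{sec3} contains the induction. In Section~\ref{sec4} we deduce Theorem~\ref{thmMain}, and then the general theorem of~\cite{AT25a}. Section~\ref{sec5} states a remaining question.

\section{Preliminaries}\label{sec2}

\subsection{The $\LS_+$ operator}

Write $V \ce V(G)$. We work in $\mR^{\set{0} \cup V}$, with unit vectors $e_0$ and $e_v$ for $v \in V$. For $S \subseteq V$ and $P \subseteq [0,1]^V$, put
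\[
\hc_S \ce \begin{bmatrix} 1 \\ \chi_S \end{bmatrix}, \qquad
\cone(P) \ce \set{\lambda \begin{bmatrix} 1 \\ x \end{bmatrix} : \lambda \geq 0,\ x \in P}.
\]
Let $\widehat{\LS}_+(P)$ be the set of symmetric matrices $Y$, indexed by $\set{0} \cup V$, such that
\[
Y \succeq 0, \qquad \diag(Y) = Ye_0, \qquad Ye_v,\ Y(e_0 - e_v) \in \cone(P) \text{ for all } v \in V.
\]
Then $\LS_+(P)$ consists of the points $x$ such that $Ye_0 = \left[\begin{smallmatrix} 1 \\ x \end{smallmatrix}\right]$ for some $Y \in \widehat{\LS}_+(P)$. We set $\LS_+^0(G) \ce \FRAC(G)$ and $\LS_+^k(G) \ce \LS_+(\LS_+^{k-1}(G))$, and abbreviate
\[
C_k \ce \cone(\LS_+^k(G)).
\]
Each $C_k$ is a convex cone. It contains $\hc_S$ for every stable set $S$, as the matrix $\hc_S \hc_S^{\top}$ shows by induction on $k$.

\subsection{Stretched cliques}

Following~\cite{AT24,AT25a}, we consider graphs obtained from a complete graph by stretching some vertices into three-vertex paths. Precisely, $G$ is a \emph{stretched clique} if $V$ is partitioned into \emph{blocks} $B_1, \ldots, B_n$ such that
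\begin{itemize}
\item each $B_i$ is either a single vertex $i$, or a \emph{stretched} block $\set{i_0,i_1,i_2}$ in which $i_1,i_2$ are non-adjacent and are the only neighbours of $i_0$ in $G$;
\item every two blocks are joined by at least one edge.
\end{itemize}
The vertices $i_0$ are the \emph{hubs}, and the vertices $i_1,i_2$ are the \emph{wings}. Let $D$ be the set of hubs, and let $d \ce |D|$. Then $D$ is stable, and each symmetric difference
\[
S_i \ce D \mathbin{\triangle} B_i
\]
is a stable set of size $d+1$.

In fact, $\alpha(G) = d+1$. A stable set has at most $|B_i \cap D|$ vertices in $B_i$ unless it contains $B_i \setminus D$, in which case it has one more. This can happen for at most one $i$, since an edge between two blocks has no hub as an end.

\section{A lower bound for stretched cliques}\label{sec3}

Fix a stretched clique $G$ with $n$ blocks. For $U \subseteq V$, let $\T_U$ be the set of vectors $\hc_S$, where $S$ ranges over the maximum stable sets with $S \cap U = D \cap U$. Define
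\[
p \ce \hc_D, \qquad u_U \ce \sum_{t \in \T_U} t.
\]
Observe that $\hc_{S_i} \in \T_U$ whenever $B_i$ is disjoint from $U$.

A vertex \emph{misses} a block if it has no neighbour in it, and is not itself in it. We call $(B_a,B_b,B_c)$ a \emph{split triple} if $B_a$ is stretched, $a_1$ misses $B_b$, and $a_2$ misses $B_c$. The three blocks are then distinct, because $B_a$ is joined to every other block.

\begin{lemma}\label{lemRelation}
Suppose that the blocks of a split triple $(B_a,B_b,B_c)$ are disjoint from $U$, and let $r \ce \hc_{D \setminus \set{a_0}}$. Then $w \ce r - 2p$ is a sum of five distinct vectors of $\T_U$ with coefficients $\pm 1$.
\end{lemma}

\begin{proof}
Obtain $S_b'$ from $S_b$ by replacing $a_0$ with $a_1$, and obtain $S_c'$ from $S_c$ by replacing $a_0$ with $a_2$. Both sets are stable because the triple is split. So $S_a, S_b, S_b', S_c, S_c'$ are five distinct maximum stable sets, all agreeing with $D$ on $U$. Moreover,
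\begin{align*}
&(\hc_{S_b'} - \hc_{S_b}) + (\hc_{S_c'} - \hc_{S_c}) - \hc_{S_a} \\
&\qquad = (e_{a_1} - e_{a_0}) + (e_{a_2} - e_{a_0}) - (p - e_{a_0} + e_{a_1} + e_{a_2}) \\
&\qquad = -p - e_{a_0} = r - 2p. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{propInduction}
Let $3 \leq q \leq n$, and suppose that every $q+1$ blocks of $G$ include a split triple. If $k \geq 0$ and $U \subseteq V$ satisfy $|U| + k \leq n-q$, then
\[
5 \cdot 4^k\, u_U - p \in C_k.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. Note that at least $q+k$ blocks are disjoint from $U$.

For $k = 0$, choose any three blocks $B_a,B_b,B_c$ disjoint from $U$. Then
\[
\hc_{S_a} + \hc_{S_b} + \hc_{S_c} - p = 2\begin{bmatrix} 1 \\ x \end{bmatrix},
\]
where $x$ equals $\frac12$ on these blocks and equals $\chi_D$ elsewhere. Every neighbour of a vertex with value $1$ has value $0$, so $x \in \FRAC(G)$. Adding a nonnegative combination of vectors of $\T_U$ gives $5u_U - p \in C_0$.

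For $k \geq 1$, there is a split triple disjoint from $U$. Take $r$ and $w$ from Lemma~\ref{lemRelation}, put $M \ce 5 \cdot 4^{k-1}$, and define
\begin{equation}\label{eqY}
Y \ce 3M \sum_{t \in \T_U} tt^{\top} + rr^{\top} - 3pp^{\top}.
\end{equation}
We check that $Y \in \widehat{\LS}_+(\LS_+^{k-1}(G))$. First, $\diag(Y) = Ye_0$, because $t$, $r$ and $p$ are $0$-$1$ vectors with $0$-entry equal to $1$.

Next, substituting $r = 2p+w$ gives
\[
rr^{\top} - 3pp^{\top} = (p+2w)(p+2w)^{\top} - 3ww^{\top}.
\]
By Lemma~\ref{lemRelation} and the Cauchy--Schwarz inequality, $(w^{\top}z)^2 \leq 5\sum_{t \in \T_U} (t^{\top}z)^2$ for every vector $z$. Since $M \geq 5$, it follows that $Y \succeq 0$.

Finally, let $v \in V$. Name the two vectors $e_v$ and $e_0 - e_v$ as $f$ and $g$, so that $p^{\top}f = 1$ and $p^{\top}g = 0$. Then $\hc_S^{\top}f$ is $1$ if $S$ agrees with $D$ at $v$ and is $0$ otherwise, while $\hc_S^{\top}g = 1 - \hc_S^{\top}f$. The last term of~\eqref{eqY} contributes nothing to $Yg$. Hence $Yg$ is a nonnegative combination of vectors $\hc_S$ with $S$ stable, and lies in $C_{k-1}$. Also,
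\[
Yf = 3\left(M u_{U \cup \set{v}} - p\right) + (r^{\top}f)\, r,
\]
which lies in $C_{k-1}$ by the induction hypothesis applied to $U \cup \set{v}$.

As $Y_{00} > 0$, we conclude that $C_k$ contains $Ye_0 = 3Mu_U + w - p$. By Lemma~\ref{lemRelation}, $Mu_U - w$ is a nonnegative combination of vectors of $\T_U$. Adding it to $Ye_0$ gives $4Mu_U - p \in C_k$, as required.
\end{proof}

\begin{theorem}\label{thmLower}
Let $G$ be a stretched clique with $n$ blocks and $m$ maximum stable sets, and let $3 \leq q \leq n$. If every $q+1$ blocks include a split triple, then some $x \in \LS_+^{n-q}(G)$ satisfies
\[
\sum_{v \in V} x_v = \alpha(G) + \frac{1}{5 \cdot 4^{n-q}\, m - 1}.
\]
In particular, $r_+(G) \geq n-q+1$.
\end{theorem}

\begin{proof}
Proposition~\ref{propInduction} shows that $y \ce 5 \cdot 4^{n-q} u_{\emptyset} - p$ lies in $C_{n-q}$. With $N \ce 5 \cdot 4^{n-q} m$, we have $y_0 = N-1$ and
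\[
\sum_{v \in V} y_v = N(d+1) - d = (N-1)\alpha(G) + 1.
\]
Take $x_v \ce y_v / y_0$. This point is not in $\STAB(G)$, since its entries sum to more than $\alpha(G)$.
\end{proof}

\section{Existence of $\ell$-minimal graphs}\label{sec4}

\subsection{The graph $G_{4,1}$}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The graph $G_{4,1}$ is a stretched clique with blocks $B_i = \set{i}$ for $i = 1,2,3$ and $B_i = \set{i_0,i_1,i_2}$ for $i = 4,5,6$. The table lists the indices of the blocks that each wing misses.
\[
\begin{array}{c|ccc}
 & a = 4 & a = 5 & a = 6 \\
\hline
a_1 & \set{3,6} & \set{1,4} & \set{2,5} \\
a_2 & \set{1,5} & \set{2,6} & \set{3,4}
\end{array}
\]
Take any four blocks, and let $J$ be the pair of omitted indices. For $a \in \set{4,5,6}$, the four blocks include a split triple starting with $B_a$ unless $a \in J$ or $J$ appears in column $a$. If $J$ is not in the table, this excludes at most two values of $a$. If $J$ is in the table, then it appears once and contains only one of $4,5,6$, so again at most two values are excluded.

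Thus Theorem~\ref{thmLower} applies with $n = 6$ and $q = 3$, and gives $r_+(G_{4,1}) \geq 4$. Theorem~\ref{thmUpper} gives $r_+(G_{4,1}) \leq 4$.
\end{proof}

For this graph, the upper bound can also be seen directly. Using $Ye_0 = Ye_v + Y(e_0-e_v)$ successively for $v = 1,2,3,4_0$, we can write any point of $\LS_+^4(G_{4,1})$ as a convex combination of points of $\FRAC(G_{4,1})$ that are integral on these four vertices. The other eight vertices induce a path, and $\FRAC$ equals $\STAB$ for bipartite graphs. So all these points lie in $\STAB(G_{4,1})$.

\subsection{Graphs of every rank}

The theorem of Au and Tun\c{c}el~\cite[Theorem 19]{AT25a} is another consequence of Theorem~\ref{thmLower}. Here $\omega(G)$ denotes the largest size of a clique in $G$.

\begin{corollary}\label{corClique}
Let $G$ be a stretched clique with $n \geq 3$ blocks, in which every two stretched blocks are joined by exactly one edge. Let $q \ce \max\set{3,\omega(G)}$. Then $\sum_{v \in V} x_v \leq \alpha(G)$ is not valid for $\LS_+^{n-q}(G)$, and so $r_+(G) \geq n-q+1$.
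\end{corollary}

\begin{proof}
A clique with at least three vertices meets each block at most once, so $q \leq n$. Suppose that some $q+1$ blocks include no split triple. Then each stretched block among them has a wing that misses none of the others. Choose such a wing from each stretched block, and the only vertex from each remaining block.

Each chosen vertex has a neighbour in each of the other $q$ blocks. It is therefore adjacent to the chosen vertices of the unstretched blocks. Two chosen wings are also adjacent, since both are ends of the unique edge between their blocks. This gives a clique of size $q+1$, a contradiction. Hence Theorem~\ref{thmLower} applies.
\end{proof}

\begin{corollary}[\cite{AT25a}]\label{corAll}
An $\ell$-minimal graph exists for every $\ell \geq 1$.
\end{corollary}

\begin{proof}
We use the graph $\mathcal{A}_n$ of~\cite{AT25a}, with $n \ce \ell+2$. It has a triangle on $\set{1,2,3}$ and stretched blocks $B_4, \ldots, B_n$. Each $i_1$ is joined to $2$ and $3$, each $i_2$ is joined to $1$, and $i_2$ is joined to $j_1$ whenever $i < j$.

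The hubs have degree two, and the other vertices are covered by the three stable sets $\set{1,4_1,\ldots,n_1}$, $\set{2,4_2,\ldots,n_2}$ and $\set{3}$. Thus $\omega(\mathcal{A}_n) = 3$, and Corollary~\ref{corClique} gives $r_+(\mathcal{A}_n) \geq \ell$. As $\mathcal{A}_n$ has $3\ell$ vertices, equality holds by Theorem~\ref{thmUpper}.
\end{proof}

\section{A Future Research Direction}\label{sec5}

We have not optimized the constants in~\eqref{eqY}. The graph $G_{4,1}$ has $21$ maximum stable sets, so Theorem~\ref{thmLower} gives a point of $\LS_+^3(G_{4,1})$ whose entries sum to $4 + \frac{1}{6719}$. The numerical certificate in~\cite{AT24} reaches the larger value $4.0008$. For general $\ell$, the violation that we obtain is exponentially small.

\begin{problem}
Over all $\ell$-minimal graphs $G$, how large can
\[
\max\set{\sum_{v \in V(G)} x_v : x \in \LS_+^{\ell-1}(G)} - \alpha(G)
\]
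be? Must it decay exponentially in $\ell$?
\end{problem}

\end{document}
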